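\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathrm{P}\mathcal{ML}}
\DeclareMathOperator{\teich}{Teich}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Lines of minima and barycentres]{A short proof that rational lines of minima converge to barycentres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two measured laminations $\mu$ and $\nu$ which fill up a surface determine a line of minima in its Teichm\"uller space. D\'{\i}az and Series proved that if $\mu$ is rational, then the corresponding end of this line tends to the barycentre of the support of $\mu$ in Thurston's boundary. We give a short proof, based on the Schwarz lemma and the trace of a commutator. It needs no pants decomposition and no control of twisting, and it treats rational and irrational $\nu$ together.
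\end{abstract}

\maketitle

\section{Introduction}

Fix an orientable surface $S$ of finite type and negative Euler characteristic, possibly with punctures. Each measured lamination $\mu$ on $S$ has a length function $l_\mu$ on the Teichm\"uller space $\teich(S)$. When $\mu$ and $\nu$ fill up $S$ and $0<s<1$, the function
\[ F_s=(1-s)\,l_\mu+s\,l_\nu \]
attains its minimum at exactly one point $m_s$, by a theorem of Kerckhoff \cite{KerckLM}. These points form the \emph{line of minima} of $\mu$ and $\nu$.

Thurston compactified $\teich(S)$ by the space $\PML$ of projective measured laminations, and one may ask where the line ends. The main theorem of D\'{\i}az and Series \cite[Theorem~1.1]{DS} gives the answer for rational $\mu$: the limit exists and does not depend on the weights.

\begin{thm}\label{thm:main}
Let $\alpha_1,\dots,\alpha_N$ be disjoint simple closed geodesics on $S$, and let $\mu=\sum a_i\alpha_i$ with every $a_i>0$. If $\nu$ is any measured lamination such that $\mu$ and $\nu$ fill up $S$, then
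\[ m_s\longrightarrow[\alpha_1+\dots+\alpha_N]\in\PML \qquad\text{as } s\to0. \]
\end{thm}

The same limit occurs for Teichm\"uller rays of Jenkins--Strebel differentials (Masur \cite{Masur}) and for grafting rays (D\'{\i}az and Kim \cite{DK}). Choi, Rafi and Series \cite{CRS} later estimated the short curves along arbitrary lines of minima.

The proof in \cite{DS} bounds the twists of $m_s$ about the $\alpha_i$, finds the order of the lengths $l_{\alpha_i}(m_s)$, and estimates other lengths by means of broken arcs. Further arguments are needed when the $\alpha_i$ are not a pants decomposition, and when $\nu$ is irrational.

Our proof uses two one-sided estimates instead. Write $\alpha=\sum\alpha_i$, and let $[\eta]$ be a limit point of $m_s$. We compare $m_s$ with a single test surface and find a number $r$ such that $\eta$ contains $r\alpha$, while $i(\eta,\nu)\le r\,i(\alpha,\nu)$. The remainder $\eta-r\alpha$ then crosses neither $\mu$ nor $\nu$, so it is zero.

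No result of \cite{DS} is used, but the idea of comparing $m_s$ with a surface on which the $\alpha_i$ have length about $s$ comes from there. Our test surfaces are grafted surfaces, and we estimate them as in \cite[Section~3]{DK}. To bound the weights of $\eta$ from below we use the classical trace formula for a commutator. The resulting inequality is a one-sided relative of the dual curve estimate \cite[Lemma~6.4(a)]{DS}, and holds with no assumption on the twist or on the topological type of the curve.

Section~\ref{sec:background} lists the standard facts we need, and Section~\ref{sec:example} shows in an example why a commutator appears. In Section~\ref{sec:statements} we state the two estimates and deduce Theorem~\ref{thm:main}. They are proved in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

Points of $\teich(S)$ are marked complete hyperbolic structures of finite area. We write $\ML$ for the space of compactly supported measured geodesic laminations, including $0$. Weighted simple closed geodesics are dense in $\ML$, and length and intersection number are continuous and homogeneous on it; see \cite[Section~2]{Thurston} or the appendix of \cite{Otal}. Two laminations $\mu,\nu$ \emph{fill up} $S$ if $i(\mu,\eta)=i(\nu,\eta)=0$ only for $\eta=0$.

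A closed leaf of $\eta\in\ML$ is isolated and carries an atom of the transverse measure. We call its mass the \emph{weight} of the curve in $\eta$. A curve which is not a leaf has weight $0$. An element $\gamma\in\pi_1(S)$ also stands for its closed geodesic, with $l_\gamma=i(\eta,\gamma)=0$ if $\gamma$ is peripheral.

\subsection{The Thurston boundary}

We use Thurston's compactness theorem in the following form.

\begin{thm}[Thurston]\label{thm:thurston}
Suppose that $\rho_n$ leaves every compact subset of $\teich(S)$. After passing to a subsequence, there are a non-zero $\eta\in\ML$ and numbers $c_n\to\infty$ such that
\begin{equation}\label{eq:conv}
l_\gamma(\rho_n)/c_n\longrightarrow i(\eta,\gamma)
\end{equation}
whenever $\gamma$ is a closed curve, simple or not, or a measured lamination.
\end{thm}

Convergence $\rho_n\to[\eta]$ in the compactification means that \eqref{eq:conv} holds for simple closed curves \cite{FLP}, and these curves determine $\eta$. For the statement with laminations see \cite[Theorem~2.2]{Thurston}. For arbitrary closed curves see \cite{Bonahon} when $S$ is closed, and \cite{Trin} when it has punctures.

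\subsection{Dual trees}\label{sec:trees}

Fix a hyperbolic structure on $S$ and lift $\eta\in\ML$ to $\HH^2$. The \emph{dual tree} $T$ has a point for each complementary region, and a point for each leaf which bounds no region. In addition, each lift of a closed leaf of weight $w$ gives an edge of length $w$ joining the two adjacent regions. The transverse measure makes $T$ an $\RR$-tree on which $\pi_1(S)$ acts by isometries, and
\[ \inf_{x\in T}d(x,\gamma x)=i(\eta,\gamma)\qquad\text{for all }\gamma\in\pi_1(S); \]
see \cite{MS} or \cite[Chapter~2]{Otal}. Each $x\in T$ thus corresponds, equivariantly, to a closed convex set $K_x\subset\HH^2$, which is a leaf or the closure of a region.

If two isometries $g,u$ of an $\RR$-tree have non-empty fixed sets at distance $D$, then $gu$ has translation length $2D$ \cite[Section~1]{CM}. This is clear when the fixed sets meet. Otherwise the shortest segment $J$ between them meets each of $gJ$ and $uJ$ only in an endpoint, so the translates of $J\cup gJ$ by powers of $gu$ form the axis of $gu$.

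\section{Example}\label{sec:example}

As in \cite[Section~3]{DS}, take disjoint non-separating geodesics $\alpha_1,\alpha_2$ on the twice punctured torus, and a simple closed geodesic $\beta$ crossing each of them once. Suppose that both $\alpha_i$ are pinched along a sequence satisfying \eqref{eq:conv}, so that $\eta=w_1\alpha_1+w_2\alpha_2$. The collar lemma applied to $\beta$ bounds the sum $w_1+w_2$ from below. To isolate $w_1$, let $\omega$ be the boundary of a regular neighbourhood of $\alpha_1\cup\beta$. It misses $\alpha_1$ and crosses $\alpha_2$ twice, so
\[ w_1=i(\eta,\beta)-\tfrac12\,i(\eta,\omega). \]
We shall see in \eqref{eq:length} that the same combination of lengths, $l_\beta-\frac12l_\omega$, is at least $2\log(1/l_{\alpha_1})$. This gives a lower bound for $w_1$ alone.

The curve $\omega$ is the commutator of $\alpha_1$ and $\beta$. Described in this way, it makes sense for any two crossing geodesics on any surface, although it need no longer be simple.

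\section{Statements of main results}\label{sec:statements}

We keep the notation $\alpha=\alpha_1+\dots+\alpha_N$. The first proposition supplies the test surfaces.

\begin{prop}\label{prop:test}
Fix $\sigma\in\teich(S)$. For each $t\ge\pi$ there is $\sigma_t\in\teich(S)$ such that
\begin{itemize}
\item[\rm(a)] $l_{\alpha_i}(\sigma_t)\le \pi\,l_{\alpha_i}(\sigma)/t$ for all $i$;
\item[\rm(b)] $l_\nu(\sigma_t)\le l_\nu(\sigma)+(2\log t+4)\,i(\alpha,\nu)$ for all $\nu\in\ML$.
\end{itemize}
\end{prop}

The second says that the collar about a pinched curve survives in the limit as weight on that curve.

\begin{prop}\label{prop:weight}
Let $\rho_n$, $c_n$ and $\eta$ be as in \eqref{eq:conv}, and let $\delta$ be a simple closed geodesic with $l_\delta(\rho_n)\to0$. Then the weight $w$ of $\delta$ in $\eta$ satisfies
\[ w\ \ge\ \limsup_{n\to\infty}\frac{2\log\bigl(1/l_\delta(\rho_n)\bigr)}{c_n}. \]
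\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s\le1/\pi$, Proposition~\ref{prop:test} gives
\[ (1-s)\,l_\mu(m_s)+s\,l_\nu(m_s)\ \le\ F_s(\sigma_{1/s})\ \le\ s\bigl(2\,i(\alpha,\nu)\log(1/s)+C\bigr), \]
where $C=\pi l_\mu(\sigma)+l_\nu(\sigma)+4\,i(\alpha,\nu)$. Both terms on the left are non-negative. From the second we get
\begin{equation}\label{eq:nu}
l_\nu(m_s)\le 2\,i(\alpha,\nu)\log(1/s)+C.
\end{equation}
From the first, since $a_i>0$, we get $l_{\alpha_i}(m_s)=O(s\log(1/s))$. Hence, as $s\to0$,
\begin{equation}\label{eq:alpha}
\log\bigl(1/l_{\alpha_i}(m_s)\bigr)\ge(1-o(1))\log(1/s)\qquad\text{for all }i.
\end{equation}

It suffices to show that every sequence $s_n\to0$ has a subsequence along which $m_{s_n}\to[\alpha]$. The lengths $l_{\alpha_i}(m_{s_n})$ tend to zero, so Theorem~\ref{thm:thurston} applies. Pass to a subsequence such that $\rho_n=m_{s_n}$ satisfies \eqref{eq:conv} and
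\[ 2\log(1/s_n)/c_n\longrightarrow r\in[0,\infty]. \]
By \eqref{eq:alpha} and Proposition~\ref{prop:weight}, each $\alpha_i$ has weight at least $r$ in $\eta$. Therefore $r$ is finite, and
\[ \eta=r\alpha+\eta'\qquad\text{for some }\eta'\in\ML. \]
Dividing \eqref{eq:nu} by $c_n$ and taking the limit gives $i(\eta,\nu)\le r\,i(\alpha,\nu)$, so $i(\eta',\nu)=0$. Since $l_\mu(\rho_n)\to0$, we have $i(\eta,\mu)=0$, so $i(\eta',\mu)=0$ as well. As $\mu$ and $\nu$ fill up $S$, it follows that $\eta'=0$. Thus $\eta=r\alpha$, and $r>0$ because $\eta\ne0$.
\end{proof}

\begin{remark}
The proof also identifies the scale. Along each of the subsequences above, $c_n$ is asymptotic to $2\log(1/s_n)/r$ and $\eta=r\alpha$. Consequently
\[ l_\gamma(m_s)=\bigl(2\,i(\alpha,\gamma)+o(1)\bigr)\log(1/s) \]
for every closed curve or measured lamination $\gamma$; compare \cite[Corollary~6.6]{DS}.
\end{remark}

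\section{Proofs}\label{sec:proofs}

\subsection{Grafted surfaces}

We use the Schwarz lemma in this form: the complete hyperbolic metric of a Riemann surface is pointwise at most the complete hyperbolic metric of any open subset.

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Put $l_i=l_{\alpha_i}(\sigma)$. Cut $\sigma$ along each geodesic $\alpha_i$ and insert, without twisting, a flat cylinder $E_i=(\RR/l_i\ZZ)\times[0,t]$ with coordinate $z=x+iy$. The result is a Riemann surface with the same punctures as $\sigma$, marked by collapsing the vertical segments of the cylinders. Let $\sigma_t$ be its hyperbolic structure. We compare $\sigma_t$ with two kinds of open subset.

The first is the interior of $E_i$, whose hyperbolic metric is
\begin{equation}\label{eq:annulus}
\frac{\pi\,|dz|}{t\sin(\pi y/t)}.
\end{equation}
In this metric the circle $y=t/2$ has length $\pi l_i/t$, which proves (a).

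The second is the complete hyperbolic surface $Y$, possibly disconnected, obtained by cutting $\sigma$ along the $\alpha_i$ and attaching a funnel to each boundary curve. A funnel with boundary length $l_i$ is the cylinder $(\RR/l_i\ZZ)\times[0,\pi/2)$ with metric $|dz|/\cos y$. Since $t\ge\pi$, the two funnels along $\alpha_i$ fit disjointly into the two ends of $E_i$. So $Y$ is conformally an open subset of $\sigma_t$.

It follows that paths outside the cylinders are no longer in $\sigma_t$ than in $\sigma$. Now consider a vertical segment crossing $E_i$. By comparison with $Y$, its parts $y\le1$ and $y\ge t-1$ each have length at most $1/\cos1<2$ in $\sigma_t$. By \eqref{eq:annulus}, the rest has length at most
\[ \int_1^{t-1}\frac{\pi\,dy}{t\sin(\pi y/t)}=2\log\cot\frac{\pi}{2t}\le2\log t. \]
A simple closed geodesic $\gamma$ of $\sigma$ is represented in $\sigma_t$ by its original arcs together with $i(\alpha,\gamma)$ vertical segments. This proves (b) for $\nu=\gamma$. Both sides of (b) are continuous and homogeneous in $\nu$, so it holds on all of $\ML$.
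\end{proof}

\subsection{Commutators}

It remains to carry out the computation of Section~\ref{sec:example} in general.

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Let $g\in\pi_1(S)$ represent $\delta$, and choose a hyperbolic element $h\in\pi_1(S)$ whose axis crosses that of $g$. This condition does not depend on the hyperbolic structure. Put $k=ghg^{-1}h^{-1}$. We shall prove that
\begin{equation}\label{eq:length}
2\log(1/l_g)\le l_h-\tfrac12\,l_k
\end{equation}
at every point of $\teich(S)$ where $l_g\le1$, and that
\begin{equation}\label{eq:intersection}
i(\eta,h)-\tfrac12\,i(\eta,k)\le w.
\end{equation}
The proposition follows on evaluating \eqref{eq:length} at $\rho_n$, dividing by $c_n$, and applying \eqref{eq:conv} and \eqref{eq:intersection}.

Inequality \eqref{eq:length} comes from a classical computation; compare \cite[Chapter~7]{Beardon}. Lift the holonomies of $g$ and $h$ to $SL(2,\RR)$ and conjugate so that
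\[ g=\begin{pmatrix}e^{l_g/2}&0\\0&e^{-l_g/2}\end{pmatrix},\qquad h=\begin{pmatrix}a&b\\c&d\end{pmatrix}. \]
Then $\tr k=2-4bc\sinh^2(l_g/2)$. The fixed points of $h$ have product $-b/c$ and lie on opposite sides of $0$, so $bc>0$ and $\tr k<2$. Since $k$ is not elliptic, $\tr k=-2\cosh(l_k/2)$. Also $bc=ad-1\le\frac14(a+d)^2-1=\sinh^2(l_h/2)$. Hence
\[ \cosh(l_k/4)=\sqrt{bc}\,\sinh(l_g/2)\le\sinh(l_h/2)\sinh(l_g/2). \]
For $l_g\le1$ this gives $e^{l_k/4}\le l_g\,e^{l_h/2}$, which is \eqref{eq:length}.

For \eqref{eq:intersection} we use the tree $T$ dual to $\eta$. Since $l_\delta(\rho_n)\to0$, we have $i(\eta,\delta)=0$, so no leaf crosses the axis $A$ of $g$. Let $I=\{x\in T: A\subset K_x\}$. If $A$ lies in a complementary region, then $I$ is a point and $w=0$. Otherwise $A$ is a leaf and $I$ is its closed edge, of length $w$. In both cases $g$ fixes $I$ pointwise. It fixes no other point, because a non-empty closed convex subset of $\HH^2$ which is invariant under $g$ contains $A$.

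Thus $k$ is the product of $g$ and $hg^{-1}h^{-1}$, whose fixed sets are $I$ and $hI$. By Section~\ref{sec:trees}, $i(\eta,k)=2\,d(I,hI)$. Finally, for all $x,y\in I$,
\[ d(x,hy)\ \ge\ d(y,hy)-d(x,y)\ \ge\ i(\eta,h)-w. \]
So $d(I,hI)\ge i(\eta,h)-w$, which proves \eqref{eq:intersection}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beardon} A.\,F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer (1983).

\bibitem{Bonahon} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988) 139--162.

\bibitem{CRS} Y.-E. Choi, K. Rafi and C. Series, \emph{Lines of minima and Teichm\"uller geodesics}, Geom. Funct. Anal. 18 (2008) 698--754.

\bibitem{CM} M. Culler and J.\,W. Morgan, \emph{Group actions on $\RR$-trees}, Proc. London Math. Soc. 55 (1987) 571--604.

\bibitem{DK} R. D\'{\i}az and I. Kim, \emph{Asymptotic behavior of grafting rays}, Geom. Dedicata 158 (2012) 267--281; arXiv:0709.0638.

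\bibitem{DS} R. D\'{\i}az and C. Series, \emph{Limit points of lines of minima in Thurston's boundary of Teichm\"uller space}, Algebr. Geom. Topol. 3 (2003) 207--234.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{KerckLM} S.\,P. Kerckhoff, \emph{Lines of minima in Teichm\"uller space}, Duke Math. J. 65 (1992) 187--213.

\bibitem{Masur} H. Masur, \emph{Two boundaries of Teichm\"uller space}, Duke Math. J. 49 (1982) 183--190.

\bibitem{MS} J.\,W. Morgan and P.\,B. Shalen, \emph{Free actions of surface groups on $\RR$-trees}, Topology 30 (1991) 143--154.

\bibitem{Otal} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension 3}, Ast\'erisque 235 (1996).

\bibitem{Thurston} W.\,P. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

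\bibitem{Trin} M. Trin, \emph{Thurston's compactification via geodesic currents: the case of non-compact finite area surfaces}, Ann. Inst. Fourier 74 (2024); arXiv:2208.10763.

\end{thebibliography}

\end{document}
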